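\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathbf g}
\newcommand{\h}{\mathbf h}
\newcommand{\Vr}{V_{\rm reg}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Duistermaat--Heckman theorem for Dunkl's intertwining operator and the Dunkl product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the representing measures of Dunkl's intertwining operator and the kernel of the product formula for the Dunkl kernel, for every finite reflection group and all positive multiplicities. Both are real analytic off an explicit finite family of affine hyperplanes. Across these hyperplanes they obey a wall-crossing formula with explicit exponent, phase and amplitude, which determines them by induction on the rank. As applications, we find the exact singular support of the symmetrized representing measures for generic arguments, and we show that these measures are piecewise polynomial precisely for integral multiplicities. The proofs rest on the asymptotics of the Dunkl kernel along an arbitrary facet of a Weyl chamber.
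\end{abstract}

\noindent\emph{2020 AMS Subject Classification.} Primary: 33C52; Secondary: 33C67, 35A20.

\section{Introduction and results}

Two integral kernels govern harmonic analysis with Dunkl operators: that of the intertwining operator, and that of the generalized translation. Apart from special root systems, neither is known explicitly. For a Weyl group and multiplicity $1$, their symmetrizations are classical objects. The first is the Duistermaat--Heckman measure of a coadjoint orbit \cite{DH}, and the second is, up to normalization, the volume function of Horn's problem \cite{CMZ}. These are polynomial between explicit walls and can be computed from their jumps \cite{GLS,P}. We show that this picture persists, with analytic functions in place of polynomials, for all finite reflection groups and all positive multiplicities, although in general there is no manifold behind the kernels.

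Let $R$ be a reduced root system spanning $V=\R^N$, not necessarily crystallographic, with $|\alpha|^2=2$ for all roots. We write $\alpha(x)=\langle\alpha,x\rangle$, and denote by $R_+$ a positive system, by $\sigma_\alpha$ the reflections, and by $G$ the group they generate. The hyperplanes $\alpha^\perp$ are called \emph{mirrors}, and $\Vr$ is their complement. Fix a $G$-invariant function $k:R\to(0,\infty)$ and put
\[
\gamma=\sum_{\alpha\in R_+}k(\alpha),\qquad w_k(x)=\prod_{\alpha\in R_+}|\alpha(x)|^{2k(\alpha)},\qquad c_k=\int_V e^{-|x|^2/2}w_k(x)\,dx .
\]
The Dunkl operators are
\[
T_\xi f(z)=\partial_\xi f(z)+\sum_{\alpha\in R_+}k(\alpha)\alpha(\xi)\frac{f(z)-f(\sigma_\alpha z)}{\alpha(z)},
\]
and the Dunkl kernel $E=E_k$ is the entire function determined by
\begin{equation}\label{eigen}
T_\xi E(x,\cdot)=\langle x,\xi\rangle E(x,\cdot),\qquad E(x,0)=1 .
\end{equation}
It satisfies $E(x,z)=E(z,x)=E(gx,gz)$ and $E(\lambda x,z)=E(x,\lambda z)$. The Dunkl transform $\widehat f(z)=c_k^{-1}\int f(u)E(-iu,z)w_k(u)\,du$ preserves the Schwartz space and turns $T_\xi$ into multiplication by $i\langle\xi,z\rangle$. See \cite{D1,dJ,O} for these facts.

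By R\"osler's theorem \cite{R1}, the intertwining operator is represented by probability measures $\mu_x$, supported in the convex hull $\co(Gx)$, such that
\begin{equation}\label{laplace}
E(x,z)=\int e^{\langle u,z\rangle}\,d\mu_x(u).
\end{equation}
This is our first kernel. Its symmetrization $\bar\mu_x=|G|^{-1}\sum_g\mu_{gx}$ represents the generalized Bessel function $J_k(x,\cdot)$ in the same way. The second kernel is the real distribution $\K_{x,y}$ on $\Vr$ given by
\begin{equation}\label{defK}
\langle\K_{x,y},\phi\rangle=c_k^{-2}\int E(ix,z)E(iy,z)\Bigl(\int\phi(u)E(-iu,z)\,du\Bigr)w_k(z)\,dz .
\end{equation}
Thus $w_k\K_{x,y}$ is the restriction to $\Vr$ of the compactly supported distribution $\nu_{x,y}$ in the product formula $E(x,z)E(y,z)=\langle\nu_{x,y},E(\cdot,z)\rangle$; see \cite{T,R2}.

R\"osler and de Jeu \cite{RdJ} deduced from the asymptotics of $E$ inside a chamber that $\mu_x$ has no atoms for regular $x$, and conjectured that it is absolutely continuous. Langen \cite{L} proved this for $k>1/2$ by means of uniform bounds on $E$. Jiang, Jing, Liu and Wang \cite{JJLW} recently proved it in general, and showed that $\mu_x$ is equivalent to Lebesgue measure on its support. Finer information comes from explicit integral formulas in special cases, such as type $A$ \cite{D2,Sa}. The singularities of the product formula have been studied for matrix models in \cite{CZ,CMZ}. We know of no description of the singularities of either kernel for general $R$ and $k$.

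A linear hyperplane $H\subset V$ is \emph{root-spanned} if it is spanned by roots; for $N=1$ this means $H=\{0\}$. We treat two cases in parallel, each with a kernel $K$, a point $X$ and a hyperplane arrangement $\A$. Below, $H$ runs through the root-spanned hyperplanes, and $g,h$ through $G$.
\begin{itemize}
\item[(I)] $K=\mu_x$, $X=x$, and $\A$ consists of the hyperplanes $gx+H$.
\item[(II)] $K=\K_{x,y}$, $X=x+y$, and $\A$ consists of the hyperplanes $gx+hy+H$ and the mirrors.
\end{itemize}
The connected components of the complement of $\A$ are called \emph{cells}.

\begin{theorem}\label{T1}
Let $x,y\in V$. On each cell, $K$ is a real analytic function. This function continues holomorphically along every path in $\C^N$ that avoids the complexified hyperplanes of $\A$, and its continuations span a finite-dimensional space.
\end{theorem}

We write $\rho_x$ for the density of $\mu_x$ on the cells. To describe the passage from one cell to the next we need some notation. For a unit vector $n$ let
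\[
R^+_n=\{\alpha\in R:\alpha(n)>0\},\qquad R^0_n=R\cap n^\perp .
\]
A superscript $n$ marks the objects $G^n,T^n,E^n,w^n_k,c^n_k,\dots$ attached to the root system $R_n^0$ in $V$. The group $G^n$ is the stabilizer of $n$. Put
\begin{equation}\label{data}
\begin{gathered}
\delta=\sum_{\alpha\in R_n^+}k(\alpha),\qquad
a(x)=\sum_{\alpha\in R_n^+,\ \alpha(x)>0}k(\alpha),\qquad
m(x)=\prod_{\alpha\in R_n^+}|\alpha(x)|^{k(\alpha)},\\
\kappa(x)=\frac{c_k}{c^n_k}\,\frac{e^{i\pi(\delta/2-a(x))}}{m(n)\,m(x)}\qquad(x\in\Vr).
\end{gathered}
\end{equation}
These functions are $G^n$-invariant, and $w_k=w_k^n\,m^2$. Suppose that $H=n^\perp$ is root-spanned. We then denote by $u'$ the orthogonal projection of $u$ to $H$, and by $\rho^H_x$ and $\K^H_{x,y}$ the kernels of the root system $R\cap H$ in the space $H$, with parameters $x',y'$. For $N=1$ both are equal to $1$. Finally, for $s>0$ and real $t\ne0$ let
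\[
\Theta_s(t)=\frac{\Gamma(1-s)}{\pi}(it)^{s-1}\quad(s\notin\mathbb N),\qquad
\Theta_s(t)=-\frac{(-it)^{s-1}}{\pi\,\Gamma(s)}\log(it)\quad(s\in\mathbb N),
\]
with principal branches. Our main result is the following wall-crossing formula.

\begin{theorem}\label{T2}
Let $x,y\in\Vr$. Let $L=\{u:\langle u,n\rangle=\tau\}$, with $|n|=1$, be a hyperplane of $\A$; in case {\rm(II)} assume that $0\notin L$. Put $H=n^\perp$ and $t=\langle u,n\rangle-\tau$. Let $u_0\in L$ lie on no other hyperplane of $\A$. Then there are real analytic functions $A$ (real-valued) and $B$ (complex-valued) near $u_0$ such that
\begin{equation}\label{wall}
K=A+\re\bigl(\Theta_\delta(t)B\bigr)\qquad(t\neq0).
\end{equation}
If $X\notin L$, then $B$ vanishes on $L$. If $X\in L$, then on $L$
\begin{equation}\label{lead}
B=\frac{c_k}{c^n_k}\,\frac{e^{i\pi(\delta/2-a)}}{m(n)}\cdot
\begin{cases}
\dfrac{\rho^H_x(u')}{m(x)},\quad a=a(x),&\text{in case \rm(I)},\\[3mm]
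\dfrac{\K^H_{x,y}(u')}{m(x)m(y)m(u)},\quad a=a(x)+a(y)-a(u),&\text{in case \rm(II)}.
\end{cases}
\end{equation}
In case {\rm(I)}, $B$ is the sum of the convergent series
\begin{equation}\label{series}
B=\sum_{j\ge0}\frac{(-it)^j}{(\delta)_j}\sum_{h\in G,\ hx\in L}\kappa(hx)\,p_{j,h}(i\partial')\rho^H_{hx}(u'),
\end{equation}
where $\partial'$ is the gradient along $H$ and the polynomials $p_{j,h}$ are given by the recursion \eqref{rec}. In case {\rm(II)} likewise, at generic points of $L$ each Taylor coefficient of $B$ in $t$ is obtained by applying differential operators, computed from \eqref{rec}, to the kernels $\K^H_{gx,hy}$ with $gx+hy\in L$.
\end{theorem}

The leading singularity is therefore a positive multiple of a kernel of rank $N-1$, times
\begin{equation}\label{real}
\re\bigl(e^{i\pi(\delta/2-a)}\Theta_\delta(t)\bigr)=
\begin{cases}
\dfrac{\sin\pi(\delta-a)\;t_+^{\delta-1}+\sin\pi a\;t_-^{\delta-1}}{\Gamma(\delta)\sin\pi\delta},&\delta\notin\mathbb N,\\[4mm]
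\dfrac{t^{\delta-1}}{\Gamma(\delta)}\Bigl(\dfrac{\cos\pi a}{2}\sgn t-\dfrac{\sin\pi a}{\pi}\log|t|\Bigr),&\delta\in\mathbb N.
\end{cases}
\end{equation}
Here $t_\pm=\max(\pm t,0)$. The numbers $a$ and $\delta-a$ take the place of the Morse indices in the geometric theory.

The two theorems determine $\rho_x$ for regular $x$, and $\K_{x,y}$ for generic $x,y$, by induction on the rank. One follows a generic segment starting outside the support, and in case (II) stays within a chamber. At each wall $B$ is known from rank $N-1$. So \eqref{wall} gives $A$ from the cell that is left, and then $K$ on the cell that is entered.

For the intertwining operator, only a bounded part of each hyperplane matters. Let $\mathcal W_x$ be the union of the polytopes $\co(G^ngx)$, where $g\in G$ and $n^\perp$ is root-spanned. Call $x\in\Vr$ \emph{generic} if, for all such $n$, the equality $\langle gx,n\rangle=\langle hx,n\rangle$ implies $h\in G^ng$.

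\begin{corollary}\label{C1}
For $x\in\Vr$, the measure $\mu_x$ has a density which is real analytic off $\mathcal W_x$. If $x$ is generic, then the singular support of $\bar\mu_x$, smooth or analytic, is exactly $\mathcal W_x$.
\end{corollary}

The existence of a density is the theorem of \cite{JJLW}; it comes out here with a different proof. The polynomiality in the classical theorem turns out to characterize integral multiplicities.

\begin{corollary}\label{C2}
Let $x\in\Vr$. The density of $\bar\mu_x$ is polynomial on every cell if and only if $k$ takes integer values.
\end{corollary}

\begin{remark}
We do not describe the kernels at intersections of walls, nor $\K_{x,y}$ on the mirrors. Theorem \ref{T2} also gives no control of the sign of $\K_{x,y}$ in the interior of a cell. In particular, it does not decide for which $R$ and $k$ the product formula for $J_k$ is positive.
\end{remark}

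Section 2 illustrates the results in low rank. Section 3 extends the asymptotic analysis of \cite{RdJ} to directions lying on mirrors. Section 4 derives the differential equations behind Theorem \ref{T1}, and the remaining proofs are completed in Section 5.

\section{Examples: rank one and type $A_2$}

Let $N=1$ and $R=\{\pm\sqrt2\}$. Then $c_k/c_0=4^k\Gamma(k+\frac12)/\Gamma(\frac12)$, and for $x>0$
\[
\rho_x(u)=C_k\,x^{-2k}(x-u)^{k-1}(x+u)^k\quad(|u|<x),\qquad C_k=\frac{\Gamma(k+\frac12)}{\Gamma(\frac12)\Gamma(k)};
\]
see \cite[Section 2]{RdJ}. Take $n=1$, so that $\delta=k$. At $u=x$ we have $a=k$, and Theorem \ref{T2} gives the correct leading term $2^kC_kx^{-k}t_-^{k-1}$. At $u=-x$ the function $B$ vanishes. The recursion \eqref{rec} gives $p_{1,\sigma}=ik/(2x)$, and hence the correct leading term $2^{k-1}C_kx^{-k-1}t_+^k$. For $x,y>0$ the theorem gives
\[
w_k\K_{x,y}\sim2^kC_k\Bigl(\frac{x+y}{xy}\Bigr)^kt_-^{k-1}\qquad\text{at }u=x+y,
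\]
in agreement with Gegenbauer's product formula for Bessel functions.

For $A_2$ we have $\delta=2k$. The set $\mathcal W_x$ consists of the six edges of the hexagon $\co(Gx)$ and three interior segments. On the latter $a=k$. For generic $x$, the density of $\bar\mu_x$ thus has an interior singularity of type $|t|^{2k-1}/\cos\pi k$ when $2k\notin\mathbb N$. This becomes $-\log|t|$ for $k=\frac12$, and the familiar kink $-|t|$ for $k=1$. For $k=\frac12$ the leading singularities of the product formula are logarithms or jumps, in line with the logarithmic singularities found in \cite{CZ} for sums of real symmetric $3\times3$ matrices.

\section{Asymptotics of $E$ along a facet}

In this section $R$ need not span $V$. We fix $x\in\Vr$ and a unit vector $n$, and $C$ denotes constants depending on these data. By \eqref{eigen}, the vector $\mathbf E(z)=(E(igx,z))_{g\in G}$ satisfies
\begin{equation}\label{sys}
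\partial_\xi\mathbf E=i\diag(\langle gx,\xi\rangle)\,\mathbf E-\sum_{\alpha\in R_+}k(\alpha)\frac{\alpha(\xi)}{\alpha(z)}(1-\sigma_\alpha)\mathbf E,
\end{equation}
where $(\sigma_\alpha\mathbf E)_g=\mathbf E_{\sigma_\alpha g}$. This is the system used in \cite{dJ,RdJ}; parabolic versions of it also underlie the bounds of \cite{L}. For $\xi=n$ the roots in $R^0_n$ drop out, and the sum may be taken over $R_n^+$. Put
\[
F_g(z)=m(z)e^{-i\langle gx,z\rangle}E(igx,z).
\]

\begin{lemma}\label{L1}
There are constants $b_g$ such that, for $z\in V$ and $\lambda\ge C(1+|z|)$,
\[
\bigl|F_g(z+\lambda n)-b_ge^{-i\langle gx,z\rangle}E^n(igx,z)\bigr|\le C\lambda^{-1}\max_h|F_h(z+\lambda n)| .
\]
\end{lemma}

\begin{proof}
From \eqref{sys} we get
\[
\partial_nF_g=\sum_{\alpha\in R_n^+}k(\alpha)\frac{\alpha(n)}{\alpha(z)}e^{-i\alpha(gx)\alpha(z)}F_{\sigma_\alpha g}.
\]
Along $\lambda\mapsto z+\lambda n$ this reads $F'=M(\lambda)F$. For $\lambda\ge C(1+|z|)$ we have $M=O(1/\lambda)$ uniformly in $z$. The frequencies $\alpha(gx)\alpha(n)$ are non-zero, so an integration by parts gives $\widetilde M=\int_\lambda^\infty M=O(1/\lambda)$ as well. Now $Y=(1+\widetilde M)F$ satisfies $Y'=\widetilde MMF=O(\lambda^{-2})|Y|$. By Gronwall's inequality, $F(z+\lambda n)$ converges as $\lambda\to\infty$, locally uniformly in $z$, with an error as stated.

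It remains to identify the continuous functions
\[
f_g(z)=\lim_{\lambda\to\infty}m(z+\lambda n)e^{-i\lambda\langle gx,n\rangle}E(igx,z+\lambda n).
\]
For $\sigma\in G^n$ we have $f_g(\sigma z)=f_{\sigma^{-1}g}(z)$, so $b_g=f_g(0)$ is constant on the cosets $G^ng$. At the point $z+\lambda n$, the terms of \eqref{sys} with $\alpha\notin R_n^0$ have coefficients $O(1/\lambda)$, and so has the logarithmic derivative of $m$. Passing to the limit, we see that off the mirrors of $R^0_n$ the vector $(f_g)$ solves the system \eqref{sys} with the sum restricted to $R_+\cap R_n^0$. The same is true of $(b_gE^n(igx,\cdot))_g$, and hence of the difference $\mathbf d$ of the two vectors. The matrices $1-\sigma_\alpha$ are positive semidefinite, so $s\mapsto|\mathbf d(sz)|$ is non-increasing for $s>0$ when $z$ is off these mirrors. Since $\mathbf d(0)=0$, it follows that $\mathbf d=0$.
\end{proof}

To compute $b_g$ we use the main result of \cite{RdJ}. For regular $x,z$, the limit
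\[
v(x,z)=\lim_{s\to\infty}\sqrt{w_k(x)w_k(sz)}\;e^{-is\langle x,z\rangle}E(ix,sz)
\]
exists and depends only on the chambers containing $x$ and $z$. If these chambers coincide, it equals $i^{-\gamma}c_k/c_0$. In rank one, passing to the opposite chamber multiplies it by $e^{i\pi k}$. The next lemma also supplies the remaining values, which were left open in \cite{RdJ}.

\begin{lemma}\label{L2}
We have $b_g=m(n)\kappa(gx)$, and
\begin{equation}\label{vg}
v(x,z)=\frac{c_k}{c_0}\prod_{\alpha\in R_+}\exp\Bigl(-\frac{i\pi}2k(\alpha)\sgn\bigl(\alpha(x)\alpha(z)\bigr)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be regular for $R_n^0$, and let $\lambda$ be large. Apply Lemma \ref{L1} to $(sz,s\lambda)$, multiply by $\sqrt{w_k(x)w^n_k(sz)}$, and let $s\to\infty$. The error tends to zero, and we obtain
\begin{equation}\label{factor}
v(x,z+\lambda n)=b_e\,m(x)\,v^n(x,z).
\end{equation}
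Formula \eqref{vg} is known in rank one. In higher rank, take two adjacent chambers, choose $n$ in the interior of their common wall $\alpha^\perp$, and take $z=\pm\alpha$. Then $R_n^0=\{\pm\alpha\}$, and \eqref{factor} shows that the two sides of \eqref{vg} change by the same factor from one chamber to the other. They agree on the chamber of $x$, hence everywhere.

For arbitrary $n$, insert \eqref{vg} for $R$ and for $R_n^0$ into \eqref{factor}. This gives $b_e\,m(x)=(c_k/c_k^n)e^{i\pi(\delta/2-a(x))}$. Finally, replace $x$ by $gx$.
\end{proof}

We now pass to a complete expansion. Define $G\times G$ matrices
\[
\Lambda=\diag(\langle gx,n\rangle),\qquad
\Omega_l(z)=\sum_{\alpha\in R_n^+}k(\alpha)\Bigl(-\frac{\alpha(z)}{\alpha(n)}\Bigr)^l(1-\sigma_\alpha),
\]
and consider the recursion
\begin{equation}\label{rec}
P_0=1,\qquad i[\Lambda,P_{j+1}]=\sum_{l=0}^j\Omega_lP_{j-l}-(\delta+j)P_j\quad(j\ge0).
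\end{equation}
Call a position $(g,h)$ \emph{resonant} if $\langle gx,n\rangle=\langle hx,n\rangle$. The non-resonant part of equation $j$ determines the non-resonant entries of $P_{j+1}$. Since $x$ is regular, the matrix $\Omega_0-\delta=-\sum k(\alpha)\sigma_\alpha$ vanishes in all resonant positions. Hence the resonant part of equation $0$ holds automatically. For $j\ge1$, the resonant part of equation $j$ determines the resonant entries of $P_j$ from its other entries and from $P_0,\dots,P_{j-1}$.

Thus \eqref{rec} has a unique solution, and $P_j$ is a polynomial in $z$ of degree at most $j$. We put $p_{j,h}=(P_j)_{e,h}$. In particular, $p_{0,e}=1$ and $p_{0,h}=0$ for $h\ne e$.

\begin{proposition}\label{P1}
For every $M\ge1$ and $\lambda\ge C_M(1+|z|)$,
\begin{multline}\label{exp}
E(ix,z+\lambda n)=\sum_{j<M}\sum_{h\in G}\lambda^{-\delta-j}p_{j,h}(z)\,\kappa(hx)\,e^{i\lambda\langle hx,n\rangle}E^n(ihx,z)\\
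+O\bigl(\lambda^{-\delta-M}(1+|z|)^M\bigr).
\end{multline}
Suppose $x$ varies in a compact subset of $\Vr$ which avoids the hyperplanes
\begin{equation}\label{coinc}
\langle x,n_1-n_2\rangle=0,\qquad n_1\ne n_2\in Gn .
\end{equation}
Then the estimate is uniform in $x$, and the coefficients of $p_{j,h}$ are smooth in $x$.
\end{proposition}

\begin{proof}
Along $z+\lambda n$, the system \eqref{sys} is $\mathbf E'=(i\Lambda-\sum_l\Omega_l\lambda^{-l-1})\mathbf E$. Let $S=\sum_{j\le M}P_j\lambda^{-j}$ and $Y=\lambda^{-\delta}Se^{i\lambda\Lambda}$. In the stated range, $S$ and $S^{-1}$ are bounded. By \eqref{rec}, $Y$ solves the system up to an error of size $O(\lambda^{-\delta-M-1}(1+|z|)^M)$. Therefore
\[
|(Y^{-1}\mathbf E)'|\le C\lambda^{-M-1}(1+|z|)^M\,|Y^{-1}\mathbf E| .
\]
By Lemmas \ref{L1} and \ref{L2}, $Y^{-1}\mathbf E$ tends to the vector $(\kappa(hx)E^n(ihx,z))_h$, which is bounded in $z$ by \eqref{laplace}. Integrating from infinity gives \eqref{exp}. Off the hyperplanes \eqref{coinc} the set of resonant positions does not depend on $x$. So the $P_j$ are rational in $x$ without poles there, and all bounds are locally uniform.
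\end{proof}

\section{Differential equations for the kernels}

We combine the kernels into a vector. In case (I), let $\g=g$ run through $G$, and put
\[
K_\g=\mu_{gx},\qquad X_\g=gx,\qquad\Phi_\g=E(igx,\cdot),\qquad k_0=0 .
\]
In case (II), let $\g=(g,h)$ run through $G\times G$, and put
\[
K_\g=\K_{gx,hy},\qquad X_\g=gx+hy,\qquad\Phi_\g=E(igx,\cdot)E(ihy,\cdot),\qquad k_0=k .
\]
In both cases, in the sense of distributions,
\begin{equation}\label{transf}
K_\g(u)=c_{k_0}^{-2}\int E_{k_0}(-iu,z)\,\Phi_\g(z)\,w_{k_0}(z)\,dz .
\end{equation}
Composition with an element of $G$ permutes the $\Phi_\g$, and it permutes the $K_\g$. For a root-spanned hyperplane $H$ with unit normal $n$, put $\varpi_H=\prod_{\alpha\in R_n^+}\alpha$ and $d=\deg\varpi_H$. Here $x,y\in V$ are arbitrary.

\begin{lemma}\label{L3}
There are differential operators $Q_{\g\h}$ of order less than $d$ such that
\begin{equation}\label{pde}
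\langle u-X_\g,n\rangle\,\varpi_H(\partial)K_\g=\sum_\h Q_{\g\h}K_\h .
\end{equation}
Their coefficients are polynomial in case {\rm(I)}, and rational with poles only on mirrors in case {\rm(II)}.
\end{lemma}

\begin{proof}
In this proof $T$ denotes the Dunkl operators with multiplicity $k_0$. By \eqref{sys} and the product rule, $(T_n-i\langle X_\g,n\rangle)\Phi_\g$ is a linear combination, with constant coefficients, of the functions $\Phi_\h/\alpha$ with $\alpha\in R_n^+$. Hence
\[
\varpi_H\cdot\bigl(T_n-i\langle X_\g,n\rangle\bigr)\Phi_\g=\sum_\h q_{\g\h}\Phi_\h
\]
with polynomials $q_{\g\h}$ of degree less than $d$. The $\Phi_\h$ and all their derivatives are bounded, by \eqref{laplace}. The transform \eqref{transf} turns multiplication by a polynomial $q$ into $q(iT)$. Since $T_n$ is skew-symmetric with respect to $w_{k_0}$, it turns $T_n$ into multiplication by $i\langle u,n\rangle$. We obtain
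\[
\varpi_H(iT)\bigl[i\langle u-X_\g,n\rangle K_\g\bigr]=\sum_\h q_{\g\h}(iT)K_\h .
\]
Now $q(T)f-q(\partial)f$ is a sum of differential operators of order less than $\deg q$, with poles only on mirrors, applied to the functions $f\circ g$. It vanishes if $k_0=0$. Since the family $(K_\g)$ is stable under $G$, this gives \eqref{pde}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The polynomials $\varpi_H$ have no common zero $\zeta\in\C^N\setminus\{0\}$. Indeed, the roots vanishing at $\zeta$ span a proper subspace of $V$. This subspace lies in a root-spanned hyperplane $H$, and then $\varpi_H(\zeta)\ne0$. By the Nullstellensatz there is a $D$ such that every monomial of degree $D$ is a combination of the $\varpi_H$ with homogeneous polynomial coefficients.

Divide \eqref{pde} by $\langle u-X_\g,n\rangle$ and differentiate. It follows that each derivative of $K_\g$ of order $D$ is a combination of derivatives of the $K_\h$ of lower order. Hence $U=(\partial^\beta K_\g)_{\g,\,|\beta|<D}$ satisfies a system
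\begin{equation}\label{pfaff}
\partial_iU=M_i(u)U\qquad(1\le i\le N)
\end{equation}
on each cell, where the matrices $M_i$ are rational with poles only on $\A$.

If $U$ is locally in a Sobolev space $H^s$, then \eqref{pfaff} puts it in $H^{s+1}$. So $U$ is smooth. Take a complex ball free of poles, centered in the cell, and solve \eqref{pfaff} as an ordinary differential equation along its radii. This gives a holomorphic function which agrees with $U$ at the real points, and which therefore satisfies \eqref{pfaff}. Repeating the construction continues $U$ along any path avoiding the poles. Every continuation is determined by its value at one point, so the continuations span a finite-dimensional space.
\end{proof}

Equation \eqref{pde} is of Fuchsian type along a wall, in the sense of \cite{BG}. We need only the following consequence.

\begin{lemma}\label{L4}
Let $L,t,u_0$ be as in Theorem \ref{T2}. On each side of $L$ near $u_0$, $K$ is a finite sum of terms $|t|^s(\log|t|)^lf_{s,l}(u)$, with $s\in\C$, integers $l\ge0$, and $f_{s,l}$ holomorphic near $u_0$.
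\end{lemma}

\begin{proof}
Use the coordinates $(t,u')$ on a polydisc around $u_0$ which meets no other complexified hyperplane of $\A$. By Theorem \ref{T1}, the $K_\g$ continue from the given side to the universal cover of the complement of $\{t=0\}$ in this polydisc. As $\varpi_H(n)\neq0$, equation \eqref{pde} can be solved for $\partial_t^dK_\g$. Therefore $W=(\partial^\beta K_\g)_{\g,\,|\beta|<d}$ satisfies
\[
\partial_tW=t^{-1}M_0(u)W+\sum_{i=1}^{N-1}M_i\,\partial_i'W,
\]
where $M_0$ is holomorphic and the other $M_i$ are constant.

For $f=\sum f_\beta(u'-u_0')^\beta$ let $\|f\|_\varrho=\sum|f_\beta|\varrho^{|\beta|}$. This norm is submultiplicative, and $\sum_i\|\partial'_if\|_\varrho=\partial_\varrho\|f\|_\varrho$. Let $\ell$ bound the norms of $M_1,\dots,M_{N-1}$. For small $\varepsilon$ and $r$, put
\[
\omega(r)=\|W(re^{i\theta},\cdot)\|_{\varepsilon+\ell r}.
\]
In the derivative of $\omega$, the growth of the radius absorbs the terms $M_i\partial_i'W$. So $\omega'\ge-C\omega/r$ almost everywhere. Hence $\omega(r)=O(r^{-C})$ as $r\to0$, uniformly for bounded $\theta$.

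The monodromy around $t=0$ acts on a finite-dimensional space. Its Jordan decomposition gives the asserted form with $f_{s,l}$ single-valued and holomorphic for $t\ne0$. These functions are finite combinations of continuations of $K$, multiplied by powers of $t$ and $\log t$. By the bound just proved, they have at most poles along $t=0$, and the poles are removed by shifting $s$.
\end{proof}

\section{Proofs of the main theorems}

We keep the notation of Theorem \ref{T2}. Let $K^n_\g$ be the kernel of $R^0_n$ in $V$ with the same parameters as $K_\g$. We have $E^n(x,z)=E^n(x',z')e^{\langle x,n\rangle\langle z,n\rangle}$. So $K_\g^n$ is the product of the corresponding kernel $K_\g^H$ on $H$ with the point mass at $\langle X_\g,n\rangle$ in the normal variable. In particular, it is supported in $X_\g+H$.

If $X_\g\in L$, then $K^H_\g$ is analytic near $u_0'$ by Theorem \ref{T1}. Indeed, each hyperplane of its arrangement, viewed inside $L$, lies in a hyperplane of $\A$ other than $L$: it suffices to adjoin a root outside $H$, or to use the mirror in question.

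Let $\mathcal U$ be an open ball centered on $L$ whose closure meets no other hyperplane of $\A$. In case (II) we also require the closure to avoid the hyperplanes \eqref{coinc}. These pass through $0\notin L$, so such balls exist arbitrarily close to $u_0$.

\begin{lemma}\label{L5}
For $\phi\in C_c^\infty(\mathcal U)$ there is an asymptotic expansion
\[
\langle K,\phi e^{i\lambda t}\rangle\sim\sum_{j\ge0}\lambda^{-\delta-j}\langle S_j,\phi\rangle\qquad(\lambda\to+\infty).
\]
Each $S_j$ is a finite sum of differential operators with smooth coefficients, applied to the $K_\g^n$ with $X_\g\in L$. In case {\rm(I)},
\[
S_j=\sum_{hx\in L}\kappa(hx)\,p_{j,h}(i\partial)\mu^n_{hx}.
\]
In case {\rm(II)}, $S_0=0$ if $X\notin L$, and otherwise
\[
S_0=(c^n_k/c_k)^2\,m(n)^2\,\kappa(x)\kappa(y)\overline{\kappa(u)}\;\K^n_{x,y}.
\]
\end{lemma}

\begin{proof}
\emph{Case} (I). Write $\phi(u)=\int\check\phi(\zeta)e^{i\langle u,\zeta\rangle}d\zeta$. Then
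\[
\langle\mu_x,\phi e^{i\lambda t}\rangle=e^{-i\lambda\tau}\int\check\phi(\zeta)E(ix,\zeta+\lambda n)\,d\zeta .
\]
The region $|\zeta|>\sqrt\lambda$ contributes $O(\lambda^{-\infty})$. On the rest insert \eqref{exp}, and extend the resulting integrals to all $\zeta$. The term with indices $j,h$ gives
\[
\lambda^{-\delta-j}e^{i\lambda(\langle hx,n\rangle-\tau)}\kappa(hx)\,\langle p_{j,h}(i\partial)\mu^n_{hx},\phi\rangle .
\]
It vanishes unless $hx\in L$, because $\mathcal U$ meets no other hyperplane $hx+H$.

\emph{Case} (II). By \eqref{defK}, we have to study
\begin{equation}\label{I}
c_k^{-2}e^{-i\lambda\tau}\int E(ix,z)E(iy,z)\Psi_\lambda(z)w_k(z)\,dz,
\end{equation}
where $\Psi_\lambda(z)=\int\phi(u)e^{i\lambda\langle u,n\rangle}E(-iu,z)\,du$. We first show that for every $M$ and $\lambda\geq1$,
\begin{equation}\label{conc}
|\Psi_\lambda(z)|\le C_M\bigl(1+\dist(z,\lambda Gn)\bigr)^{-M}.
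\end{equation}
Consider functions which are equal to $e^{i\lambda\langle u,gn\rangle}\phi_g(u)$ on the disjoint balls $g\,\mathcal U$, with $\phi_g\in C_c^\infty(g\,\mathcal U)$, and which vanish elsewhere. Up to a constant, $\Psi_\lambda$ is the Dunkl transform of such a function, with amplitudes $\phi_g$ independent of $\lambda$. On the tuple $(\phi_g)$, the operator $T_\xi/i\lambda$ acts as
\[
\diag(\langle\xi,gn\rangle)+\lambda^{-1}D_\xi,
\]
where $D_\xi$ is independent of $\lambda$. If a polynomial $q$ vanishes on $Gn$, then $\lambda\,q(T/i\lambda)$ therefore preserves bounded families of amplitudes. Hence $(\lambda q(z/\lambda))^M\Psi_\lambda(z)$ is bounded. Let $q(\zeta)$ run through the products over $n_1\in Gn$ of one coordinate of $\zeta-n_1$ each. Then $\max_q|q(\zeta)|\ge c\dist(\zeta,Gn)$, and \eqref{conc} follows.

Up to $O(\lambda^{-\infty})$, we may thus restrict \eqref{I} to the points $z=g(\zeta+\lambda n)$ with $|\zeta|\le\sqrt\lambda$, where $g$ runs through representatives of $G/G^n$, with $e$ among them. There we use
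\[
E(-iu,z)=\overline{E(ig^{-1}u,\zeta+\lambda n)}
\]
and expand by Proposition \ref{P1}, uniformly for $u\in\mathcal U$. The term with indices $j,h$ contributes to $\Psi_\lambda$ an integral with phase $\lambda\langle u,n-gh^{-1}n\rangle$.

If $hg^{-1}\notin G^n$, integration by parts shows that this integral is $O(\lambda^{-\infty})$, since each derivative of the amplitude costs only $O(\sqrt\lambda)$. If $hg^{-1}\in G^n$, the term is $\lambda^{-\delta-j}$ times a finite sum of polynomials in $\zeta$ multiplied by $R^0_n$-Dunkl transforms of test functions. These are rapidly decreasing in $\zeta$. A term with $j=0$ occurs only for $g=h=e$, and it equals
\[
\lambda^{-\delta}\int\phi(u)\overline{\kappa(u)}E^n(-iu,\zeta)\,du .
\]

Next, expand $E(ix,z)$ and $E(iy,z)$ by Proposition \ref{P1}. Expand also
\[
w_k(z)=w^n_k(\zeta)\,m(\zeta+\lambda n)^2=\lambda^{2\delta}m(n)^2w_k^n(\zeta)\bigl(1+\cdots\bigr),
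\]
where the dots stand for negative powers of $\lambda$ with polynomial coefficients. All remainders can be made $O(\lambda^{-M})$ for any given $M$. By the rapid decrease, the main terms may then be integrated over all $\zeta$.

By \eqref{defK} for $R_n^0$, each main term is a power $\lambda^{-\delta-j}$, times $e^{i\lambda(\langle X_\g,n\rangle-\tau)}$ for some $\g$, times the pairing of $\phi$ with a distribution of the following kind: a smooth function times a $G^n$-translate of $q(T^n)K_\g^n$, with $q$ a polynomial. This distribution is supported in $X_\g+H$, so it vanishes on $\mathcal U$ unless $X_\g\in L$. On $\mathcal U$ it is a sum of differential operators applied to kernels $K^n_\h$ with $X_\h+H=X_\g+H$. This proves the expansion. Multiplying the leading terms of the four factors gives $S_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $\mathcal U$ inside the neighborhood of Lemma \ref{L4}. Apply Lemma \ref{L5} to $\phi=\chi(u')\psi(t)$, where $\chi,\psi$ are real test functions and $\psi=1$ near $0$. The real distribution $f(t)=\psi(t)\int K\chi\,du'$ then satisfies
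\[
\int f(t)e^{i\lambda t}dt\sim\sum_j\beta_j\lambda^{-\delta-j},\qquad\beta_j=\int\chi B_j\,du' .
\]
Here the $B_j$ are obtained by applying differential operators to the $K^H_\g$ with $X_\g\in L$. In case (I), $B_j$ is the inner sum in \eqref{series}. By \eqref{data}, $B_0$ is the right side of \eqref{lead} if $X\in L$, and is zero otherwise.

The function $\Theta_s(t)$ differs from $\pi^{-1}\int_1^\infty\lambda^{-s}e^{-i\lambda t}d\lambda$ by an entire function. Moreover, $\Theta_{\delta+j}=(-it)^j\Theta_\delta/(\delta)_j$. By Fourier inversion, $f-\re\sum_{j<M}\beta_j\Theta_{\delta+j}$ is of class $C^l$ whenever $M>l+1$. Consequently, as $t\to\pm0$,
\begin{equation}\label{fexp}
f(t)\sim\sum_j\alpha_jt^j+\re\Bigl(\Theta_\delta(t)\sum_j\frac{(-it)^j}{(\delta)_j}\beta_j\Bigr),
\end{equation}
with the same coefficients $\alpha_j$ on both sides.

Compare \eqref{fexp} with the expansion obtained from Lemma \ref{L4}. The coefficient of each $|t|^s(\log|t|)^l$ in that lemma is an analytic function of $u'$. If the term does not occur in \eqref{fexp}, its coefficient is annihilated by every $\chi$, and so vanishes identically near $u_0'$. Relations between the coefficients on the two sides of $L$ carry over in the same way.

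If $\delta\notin\mathbb N$, we conclude that
\[
K=A+|t|^{\delta-1}B_\pm\qquad(\pm t>0),
\]
with $A,B_\pm$ analytic near $u_0$. The numbers $\Theta_\delta(1)$ and $\Theta_\delta(-1)$ are linearly independent over $\R$. So the pair $B_\pm$ corresponds to a unique analytic $B$ satisfying \eqref{wall}.

If $\delta\in\mathbb N$, we conclude that
\[
K=A+t^{\delta-1}\bigl(B'\log|t|+B''\sgn t\bigr),
\]
with $A,B',B''$ analytic. This is \eqref{wall}, with $B'$ and $B''$ proportional to the real and imaginary parts of $(-i)^{\delta-1}B$.

In both cases, \eqref{fexp} shows that the Taylor series of $B$ in $t$ is
\[
\sum_j\frac{(-it)^j}{(\delta)_j}B_j(u')
\]
over $\mathcal U\cap L$. In case (I) we may center $\mathcal U$ at $u_0$, which proves \eqref{series}. Formula \eqref{lead}, and the vanishing of $B$ on $L$ when $X\notin L$, extend from $\mathcal U\cap L$ to a neighborhood of $u_0$ in $L$ by analyticity.
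\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By Proposition \ref{P1}, $E(ix,\lambda n)\to0$ as $|\lambda|\to\infty$. So the image of $\mu_x$ under $\langle\cdot,n\rangle$ has no atoms, and $\mu_x$ gives no mass to any hyperplane. By Theorem \ref{T1}, $\mu_x=\rho_x\,du$.

Let $u_1\notin\mathcal W_x$. Take a small complex ball around $u_1$ which is disjoint from $\mathcal W_x$ and meets only those hyperplanes of $\A$ that contain $u_1$. The measure $\mu^n_{hx}$ is supported in $\co(G^nhx)$. So \eqref{series} shows that $\rho_x$ is analytic at the generic real points of each hyperplane in the ball.

The fundamental groupoid of the complement of a complexified real arrangement is generated by small half circles joining adjacent cells \cite{S}. Hence the continuation of $\rho_x$ to the ball, with the hyperplanes removed, is single-valued. Its negative Laurent coefficients along each hyperplane vanish near a real point, and thus at all generic points of that hyperplane. So it extends holomorphically outside codimension two, and then to the whole ball by Hartogs' theorem. Thus $\rho_x$ is analytic at $u_1$. Since $\mathcal W_{gx}=\mathcal W_x$, the same holds for the density of $\bar\mu_x$.

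For the converse we need that $\supp\mu_x=\co(Gx)$. We recall the short argument; compare \cite{GR,JJLW}. Integrating \eqref{eigen} along the ray through $x$ gives
\[
E(x,z)=\sum_{\alpha\in R_+}k(\alpha)\int_0^1s^{\gamma-1}e^{(1-s)\langle x,z\rangle}E(\sigma_\alpha x,sz)\,ds .
\]
So $\supp\mu_x$ contains every segment from $x$ to a point of $\supp\mu_{\sigma_\alpha x}$. It follows that all $\mu_{gx}$ have the same support, and that this set is star-shaped about each $gx$. It therefore contains $\co(Gx)$.

Now let $x$ be generic and $L=gx+H$. Summing Theorem \ref{T2} over the orbit, we find that the function $B$ belonging to $\bar\mu_x$ restricts on $L$ to
\[
|G|^{-1}\kappa(gx)\sum_{h\in G^n}\rho^H_{hgx}.
\]
By the preceding paragraph, applied to $R\cap H$, this is non-zero on a dense subset of $\co(G^ngx)$. Wherever $B\neq0$ on $L$, the function $\re(\Theta_\delta B)$ is not smooth. Since the singular support is closed, it contains $\mathcal W_x$.
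\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $k$ be integral. For a $G$-orbit $\mathcal O\subset R$, put $\varpi=\prod_{\alpha\in\mathcal O\cap R_+}\alpha$. The shift relation \cite{He,O} states that $\varpi(x)^{-1}\varpi(T^x)J_k(x,z)$ is a non-zero constant times $\varpi(z)^2J_{k+1_{\mathcal O}}(x,z)$. Starting from $J_0$, we see that $w_k(z)J_k(x,z)$ is a combination of the $e^{\langle gx,z\rangle}$ with coefficients polynomial in $z$. So $w_k(\partial)\bar\mu_x$ is supported in $Gx$.

The operator $w_k(\partial)$ has as a fundamental solution the multivariate truncated power supported in the cone spanned by $R_+$. This function is polynomial off the root-spanned hyperplanes \cite{BHR}. As $\bar\mu_x$ has compact support, it is the convolution of the truncated power with $w_k(\partial)\bar\mu_x$. Hence its density is polynomial on every cell.

Conversely, suppose that the density is polynomial on every cell. We may assume that $x$ is dominant. Let $H$ be spanned by all simple roots but one, and let $n$ be its dominant unit normal. Then $L=x+H$ supports $\co(Gx)$, we have $gx\in L$ only for $g\in G^n$, and $a(x)=\delta$. The density vanishes for $t>0$. By Theorem \ref{T2} and \eqref{real}, for $t\to0-$ it is
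\[
|t|^{\delta-1}\Bigl(c\sum_{h\in G^n}\rho^H_{hx}(u')+O(t)\Bigr),\qquad c>0 .
\]
Hence $\delta$ is an integer, and the symmetrized density of $R\cap H$ is again piecewise polynomial. If $N=1$, then $k=\delta$. If $N\ge2$, every simple root lies in some such $H$, and the claim follows by induction on $N$.
\end{proof}

\begin{thebibliography}{JJLW}

\bibitem[BG]{BG} M.~S. Baouendi and C. Goulaouic, Cauchy problems with characteristic initial hypersurface, \emph{Comm. Pure Appl. Math.} 26 (1973), 455--475.

\bibitem[BHR]{BHR} C. de Boor, K. H\"ollig and S. Riemenschneider, \emph{Box Splines}, Springer, 1993.

\bibitem[CMZ]{CMZ} R. Coquereaux, C. McSwiggen and J.-B. Zuber, On Horn's problem and its volume function, \emph{Comm. Math. Phys.} 376 (2020), 2409--2439.

\bibitem[CZ]{CZ} R. Coquereaux and J.-B. Zuber, The Horn problem for real symmetric and quaternionic self-dual matrices, \emph{SIGMA} 15 (2019), 029.

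\bibitem[DH]{DH} J.~J. Duistermaat and G.~J. Heckman, On the variation in the cohomology of the symplectic form of the reduced phase space, \emph{Invent. Math.} 69 (1982), 259--268.

\bibitem[D1]{D1} C.~F. Dunkl, Integral kernels with reflection group invariance, \emph{Canad. J. Math.} 43 (1991), 1213--1227.

\bibitem[D2]{D2} C.~F. Dunkl, Intertwining operators associated to the group $S_3$, \emph{Trans. Amer. Math. Soc.} 347 (1995), 3347--3374.

\bibitem[GR]{GR} L. Gallardo and C. Rejeb, Support properties of the intertwining and the mean value operators in Dunkl theory, \emph{Proc. Amer. Math. Soc.} 146 (2018), 145--152.

\bibitem[GLS]{GLS} V. Guillemin, E. Lerman and S. Sternberg, \emph{Symplectic Fibrations and Multiplicity Diagrams}, Cambridge Univ. Press, 1996.

\bibitem[He]{He} G.~J. Heckman, A remark on the Dunkl differential-difference operators, in \emph{Harmonic Analysis on Reductive Groups}, Progr. Math. 101, Birkh\"auser, 1991, 181--191.

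\bibitem[dJ]{dJ} M.~F.~E. de Jeu, The Dunkl transform, \emph{Invent. Math.} 113 (1993), 147--162.

\bibitem[JJLW]{JJLW} Z. Jiang, N. Jing, N. Liu and X. Wang, Absolute continuity of Dunkl intertwining measures via reflection chains, arXiv:2611.38408.

\bibitem[L]{L} L. Langen, Uniform bounds on the Dunkl kernel, arXiv:2607.02176.

\bibitem[O]{O} E.~M. Opdam, Dunkl operators, Bessel functions and the discriminant of a finite Coxeter group, \emph{Compositio Math.} 85 (1993), 333--373.

\bibitem[P]{P} P.-\'E. Paradan, Wall-crossing formulas in Hamiltonian geometry, in \emph{Geometric Aspects of Analysis and Mechanics}, Progr. Math. 292, Birkh\"auser, 2011, 295--343.

\bibitem[R1]{R1} M. R\"osler, Positivity of Dunkl's intertwining operator, \emph{Duke Math. J.} 98 (1999), 445--463.

\bibitem[R2]{R2} M. R\"osler, A positive radial product formula for the Dunkl kernel, \emph{Trans. Amer. Math. Soc.} 355 (2003), 2413--2438.

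\bibitem[RdJ]{RdJ} M. R\"osler and M. de Jeu, Asymptotic analysis for the Dunkl kernel, \emph{J. Approx. Theory} 119 (2002), 110--126; arXiv:math/0202083.

\bibitem[S]{S} M. Salvetti, Topology of the complement of real hyperplanes in $\C^N$, \emph{Invent. Math.} 88 (1987), 603--618.

\bibitem[Sa]{Sa} P. Sawyer, A Laplace-type representation of the generalized spherical functions associated with the root systems of type $A$, \emph{Mediterr. J. Math.} 14 (2017), 147.

\bibitem[T]{T} K. Trim\`eche, Paley--Wiener theorems for the Dunkl transform and Dunkl translation operators, \emph{Integral Transforms Spec. Funct.} 13 (2002), 17--38.

\end{thebibliography}

\end{document}
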